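\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Sharp sensitivity bounds for the average derivative effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Zhang2025} bounded the average derivative effect (ADE) of a continuous exposure under a marginal sensitivity model for unmeasured confounding, and asked whether the bounds are sharp. We find the sharp bounds for any integrable outcome, an exposure of any dimension and any bounded weight. The result covers every model that restricts the conditional law of the latent score, is closed under coarsening, and meets a nondegeneracy condition that is automatic for a scalar exposure. In particular, Zhang's bounds are sharp whenever the outcome distribution is continuous in the dose, and a binary confounder suffices to approach them. Under the Rosenbaum-type model they are not sharp, and we obtain closed-form sharp bounds that are up to twice as narrow. We also give confidence bands that hold for all values of the sensitivity parameter at once and need no smoothing for discrete outcomes. Finally, we find the minimax rate for estimating the bounds with a continuous outcome, up to a logarithmic factor.
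\end{abstract}

\section{Introduction}

Many exposures in observational studies, such as income, prices and pollutant levels, are continuous. A convenient summary of their effect is the average derivative effect (ADE), the rate at which the mean outcome would change if every unit's exposure were raised slightly \citep{Newey1993,Rothenhausler2019,Klyne2026}. The observed data identify the ADE when all confounders are measured. Since this cannot be verified, one would like to know which values remain possible under a given amount of unmeasured confounding.

A sensitivity analysis answers with a pair of bounds. They are \emph{sharp} if no narrower interval is valid, so that an inconclusive answer can be attributed to the assumptions and not to the method. For binary treatments, \citet{Dorn2023} found sharp bounds under the marginal sensitivity model of \citet{Tan2006}. For continuous treatments, most work concerns the dose-response curve. \citet{Jesson2022} and \citet{Bonvini2022} bound the ratio of the latent to the observed treatment density, and sharp bounds under that restriction are given by \citet{Frauen2023} and \citet{Baitairian2024}. \citet{Marmarelis2023} bound the logarithmic derivative of the same ratio, \citet{Dalal2025} bound odds ratios at pairs of doses, and \citet{JZhang2026} obtains sharp bounds from Lipschitz conditions. \citet{Chernozhukov2026} treat a class of estimands containing the ADE under $L_2$ restrictions on both treatment and outcome confounding.

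The closest work is \citet{Zhang2025}. His marginal model bounds a generalized propensity odds ratio at doses $a,a'$ by $\exp(\gamma|a-a'|)$. He relaxes it to a separate linear program in each stratum of dose and covariates, and solves the programs for continuous and for binary outcomes. He then proves asymptotic normality of estimated bounds under $n^{-1/4}$ nuisance rates, with a smoothed target in the binary case. Sharpness is posed there as an open problem. The difficulty is that a single confounder must produce the worst case at all doses, while the programs treat the doses as unrelated.

We make three contributions. First, we show that solving stratum by stratum loses nothing when the outcome distribution is continuous in the dose, and we find the exact correction when it is not (Theorem \ref{thm:main}). This holds for a general class of sensitivity models, for multivariate exposures, and for arbitrary outcomes. It settles the open problem (Corollary \ref{cor:marginal}) and strictly narrows the bounds under the Rosenbaum-type model (Corollary \ref{cor:rosenbaum}). Second, we give inference for the sharp bounds themselves, for any type of outcome (Theorem \ref{thm:inference}). Third, we determine how smooth the conditional median must be for the bounds to be estimable at the $\sqrt n$ rate (Theorem \ref{thm:minimax}).

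Our extremal confounders are built from small, rapid oscillations in the dose. The device is borrowed from the calculus of variations, where nested oscillations, called laminates, produce gradients with a prescribed distribution \citep{Kinderlehrer1991,Muller1999}. The work here is to make such oscillations into a causal model that obeys the sensitivity restriction and reproduces the observed law exactly. Proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $A\in\R^d$ be the exposure and $Y(a)\in\R$ the potential outcomes, jointly measurable in $a$ and the unit. The measured and unmeasured confounders $X$ and $U$ take values in standard Borel spaces. We observe $(W,Y)$, where $W=(A,X)$, and write $w=(a,x)$. The symbols $\nabla$ and, for a function of a scalar dose, $'$ denote differentiation in $a$. We fix a norm $|\cdot|$ on $\R^d$ with dual norm $|\cdot|_*$; for $d=1$ both are the absolute value. The $L_2$ norm is $\|\cdot\|$. Functions on $[0,1)$ are also regarded as random variables under Lebesgue measure.

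We write $\xi\cx\xi'$ (convex order) if $E\Phi(\xi)\le E\Phi(\xi')$ for all convex $\Phi$. For an integrable scalar $Z$ with mean zero and nonincreasing rearrangement $Z^\downarrow$, put
\[
L_Z(t)=\int_0^t Z^\downarrow(s)\,ds,\qquad 0\le t\le 1 .
\]
This function is concave and vanishes at $0$ and $1$. We use two published facts.
\begin{itemize}
\item For mean-zero scalars, $Z\cx Z'$ if and only if $L_Z\le L_{Z'}$ \citep[Section 3.A]{Shaked2007}.
\item For integrable variables, $Z\cx Z'$ if and only if some coupling has $E[Z'\mid Z]=Z$ \citep{Strassen1965}. If the two laws depend measurably on a parameter, the coupling can be chosen to do so too \citep[Theorem 1.3]{Leskela2017}.
\end{itemize}

\subsection{Estimand and assumptions}

The first assumption concerns only the observed law and is in force throughout.

\begin{assumption}[Observed law]\label{as:obs}
$E|Y|<\infty$, and $A$ has a conditional density $f(a\mid x)$ that is continuous in $a$. There is a version $P_w$ of the law of $Y$ given $W=w$, defined for all $w$, whose mean $\mu(w)$ has a bounded gradient that is continuous in $a$.
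\end{assumption}

Let $M(w)$ be a median of $P_w$, and let $\cA_x$ be the open set $\{a:f(a\mid x)>0\}$.

\begin{assumption}[Consistency and latent ignorability]\label{as:causal}
$Y=Y(A)$ and $\{Y(a)\}_a\indep A\mid X,U$.
\end{assumption}

\begin{assumption}[Regularity]\label{as:reg}
(i) $f(a\mid x,u)=f(a\mid x)\,\ell(a,x,u)$, where, for $a\in\cA_x$, $\ell$ is positive and $S=\nabla\log\ell$ is bounded and continuous in $a$. (ii) $m(a,x,u)=E[Y(a)\mid X=x,U=u]$ has a bounded gradient that is continuous in $a$.
\end{assumption}

Thus $S$ is the latent score of the exposure minus the observed score. A full-data law is \emph{compatible} if it satisfies Assumptions \ref{as:causal} and \ref{as:reg} and induces the observed law. For a bounded measurable weight $v(w)\in\R^d$, define
\[
\theta_v=E[v(W)^\top\nabla m(W,U)],\qquad \theta_v^s=E[v(W)^\top\nabla\mu(W)].
\]
The estimand $\theta_v$ is the rate of change of the mean outcome when each exposure moves in the direction $v(W)$. Its unconfounded counterpart $\theta^s_v$ is identified. The ADE is the case $d=1$, $v=1$, in which we drop the subscript.

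The bias formula below is known \citep{Rothenhausler2019,Chernozhukov2026}. We record the pointwise version that we need. Let $R=m(W,U)-\mu(W)$, let $\lambda_x$ be the law of $U$ given $X=x$, and take $\ell(w,u)\lambda_x(du)$ as the law of $U$ given $W=w$.

\begin{lemma}\label{lem:bias}
Under a compatible law, for almost every $x$ and all $a\in\cA_x$, we have $E[S\mid w]=0$ and $E[R\mid w]=0$, and the law of $R$ given $w$ is weakly continuous in $a$. Moreover,
\begin{equation}\label{eq:bias}
\theta_v=\theta_v^s-E[v(W)^\top S\,R].
\end{equation}
\end{lemma}

\section{Sensitivity models}\label{sec:model}

Fix $\gamma>0$. The marginal model and the Rosenbaum-type model of \citet{Zhang2025}, written for vector doses, are
\begin{align}
\left|\log\frac{f(a'\mid x,u)f(a\mid x)}{f(a\mid x,u)f(a'\mid x)}\right|&\le\gamma|a-a'|,\label{eq:marginal}\\
\left|\log\frac{f(a'\mid x,u)f(a\mid x,u')}{f(a\mid x,u)f(a'\mid x,u')}\right|&\le\gamma|a-a'|,\label{eq:rosenbaum}
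\end{align}
for all $x,u,u'$ and all $a,a'\in\cA_x$. As $a'\to a$, the first gives $|S(w,u)|_*\le\gamma$ and the second gives $|S(w,u)-S(w,u')|_*\le\gamma$. Both restrict the law of $S$ given $W$, so we study such restrictions in general.

\begin{definition}\label{def:model}
A \emph{score model} is a nonempty set $\cC$ of laws of bounded, mean-zero random vectors in $\R^d$ with the following properties. We write $\xi\in\cC$ when the law of $\xi$ is in $\cC$.
\begin{itemize}
\item[(C1)] If $\xi\in\cC$ and $\xi'\cx\xi$, then $\xi'\in\cC$.
\item[(C2)] For $\xi\in\cC$ and $c\in(0,1)$, there is $\epsilon>0$ such that $c\xi'+\zeta\in\cC$ for every random pair $(\xi',\zeta)$ with $\xi'\cx\xi$, $E\zeta=0$ and $|\zeta|_*\le\epsilon$.
\end{itemize}
A compatible law \emph{obeys} $\cC$ if the law of $S$ given $W=w$ is in $\cC$ for almost every $w$.
\end{definition}

Coarsening the confounder replaces $S$ by a conditional expectation, so (C1) says that coarsening cannot violate the model. Condition (C2) says that a strictly admissible score tolerates small perturbations. The two main examples are
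\[
\cC_{\mathrm M}=\{\xi:E\xi=0,\ |\xi|_*\le\gamma\},\qquad
\cC_{\mathrm R}=\{\xi:E\xi=0,\ \operatorname{supp}\xi\text{ has $|\cdot|_*$-diameter at most }\gamma\}.
\]
They satisfy (C1) because $\xi'\cx\xi$ confines $\xi'$ to the convex hull of the support of $\xi$. They then satisfy (C2) by the triangle inequality.

\begin{remark}
For $d=1$, (C2) follows from (C1) unless $\cC=\{0\}$. Indeed, let $\xi\in\cC$ be nonzero and take $\epsilon=2(1-c)L_\xi(1/2)>0$. By concavity, $L_\zeta(t)\le\epsilon\min(t,1-t)\le(1-c)L_\xi(t)$. So $c\xi'+\zeta$ is a convex combination of $\xi'$ and $\zeta/(1-c)$, which are both $\cx\xi$. Taking $\xi'=0$ also gives (C2) at the zero law.
\end{remark}

\section{The identified set}\label{sec:ident}

\subsection{General score models}

By \eqref{eq:bias}, the bias in a stratum is large when $R$ is dispersed and aligned with $-v^\top S$. Jensen's inequality shows that $R$ is at most as dispersed as $Y-\mu(W)$. Since $R$ is continuous in the dose, it can only use dispersion that persists at nearby doses. To express this, let $L(t,w)$ be $L_Z(t)$ for $Z=Y-\mu(w)$ with $Y\sim P_w$, and set
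\[
L_*(t,a,x)=\lim_{\delta\downarrow0}\ \essinf_{|a'-a|<\delta}L(t,a',x).
\]
The distinction between $L_*$ and $L$ disappears under the following mild condition. For a binary outcome it is implied by Assumption \ref{as:obs}.

\begin{assumption}[Continuity in the dose]\label{as:cont}
For almost every $(a,x)$, $P_{a',x}\to P_{a,x}$ weakly as $a'\to a$.
\end{assumption}

\begin{lemma}\label{lem:envelope}
For almost every $w$, there is a nonincreasing mean-zero function $Z_w$ on $(0,1)$ with $L_{Z_w}=L_*(\cdot,w)\le L(\cdot,w)$. Under Assumption \ref{as:cont}, $Z_w$ has the law of $Y-\mu(w)$ given $W=w$.
\end{lemma}

For $h\in\R^d$, define the value of the stratum-wise program,
\begin{equation}\label{eq:H}
H(w,h)=\sup\left\{-\int_0^1h^\top\xi(t)\,Z_w(t)\,dt\ :\ \xi:(0,1)\to\R^d,\ \xi\in\cC\right\}\in[0,\infty].
\end{equation}
Our main result does not require Assumption \ref{as:cont}.

\begin{theorem}\label{thm:main}
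Let $\cC$ be a score model and put
\[
\psi_{\max}=\theta_v^s+E[H(W,v(W))],\qquad \psi_{\min}=\theta_v^s-E[H(W,-v(W))].
\]
\begin{itemize}
\item[(i)] Every compatible law that obeys $\cC$ has $\psi_{\min}\le\theta_v\le\psi_{\max}$.
\item[(ii)] Every point of $(\psi_{\min},\psi_{\max})\cup\{\theta_v^s\}$ equals $\theta_v$ under some compatible law that obeys $\cC$. For any $\Lambda>1$, that law can be chosen with $\Lambda^{-1}\le\ell\le\Lambda$.
\end{itemize}
\end{theorem}

In the laws we construct, $\ell$ is smooth in $a$ with bounded derivatives. Hence $f(a\mid x,u)$ inherits from $f(a\mid x)$ the differentiability and decay assumed by \citet{Zhang2025}. If the outcome is binary, so are all the potential outcomes. The last statement of the theorem shows that adding the density-ratio restriction of \citet{Jesson2022}, at any level $\Lambda>1$, does not narrow the bounds.

\subsection{The marginal model}

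\begin{corollary}\label{cor:marginal}
Under Assumption \ref{as:cont} and model \eqref{eq:marginal}, the sharp bounds on $\theta_v$ are
\begin{equation}\label{eq:sharpM}
\theta_v^s\pm\gamma\,E\big[\,|v(W)|\;|Y-M(W)|\,\big].
\end{equation}
In addition:
\begin{itemize}
\item[(i)] Every value strictly between the bounds is attained with a binary $U$.
\item[(ii)] The identified set for the vector $E[\nabla m(W,U)]$ lies between the open and the closed $|\cdot|_*$-ball with center $E[\nabla\mu(W)]$ and radius $\gamma E|Y-M(W)|$.
\item[(iii)] If $d=1$, $v=1$ and the laws $P_w$ have no atoms, neither bound is attained, and the identified set is exactly the open interval.
\end{itemize}
\end{corollary}

For an atomless outcome, $E|Y-M|=E[Y\operatorname{sign}(Y-M)]$. For a binary outcome, $E|Y-M|=E[\min(\mu,1-\mu)]$. So \eqref{eq:sharpM} contains the bounds in Propositions 1 and 2 of \citet{Zhang2025} and shows that they are sharp. It also covers counts and zero-inflated outcomes.

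The extremal laws for the ADE are easy to picture. Let $P(U=1\mid a,x)$ zigzag closely around $1/2$ with slopes near $\pm\gamma/2$, so that $S$ is near $\pm\gamma$ at most doses. Where the zigzag falls, give the units with $U=1$ the upper half of the outcome distribution. Where it rises, give them the lower half. The corners must be rounded, which is why the endpoints are only approached.

\begin{remark}\label{rem:rough}
Without Assumption \ref{as:cont}, the proof gives the sharp half-width $2\gamma E[|v(W)|L_*(1/2,W)]$. Zhang's bounds are therefore sharp if and only if $L_*(1/2,W)=L(1/2,W)$ almost surely. This can fail. Let $A\sim N(0,1)$, let $F$ be closed and nowhere dense with positive measure, and let $Y$ given $A$ be centered normal with standard deviation $1+\one\{A\in F\}$. Then $Z_w\sim N(0,1)$, and \eqref{eq:sharpM} is too wide for the ADE by the factor $1+P(A\in F)$.
\end{remark}

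\subsection{The Rosenbaum-type model}

\citet{Zhang2025} shows that \eqref{eq:rosenbaum} implies \eqref{eq:marginal} at the same $\gamma$, so his bounds remain valid under \eqref{eq:rosenbaum}. They can be improved.

\begin{corollary}\label{cor:rosenbaum}
Under Assumption \ref{as:cont} and model \eqref{eq:rosenbaum}, the sharp bounds on $\theta_v$ are
\begin{equation}\label{eq:sharpR}
\theta_v^s\pm\frac\gamma2\,E\big[\,|v(W)|\;|Y-\mu(W)|\,\big].
\end{equation}
When \eqref{eq:sharpM} has positive width, the ratio of the width of \eqref{eq:sharpR} to that of \eqref{eq:sharpM} lies in $[1/2,1)$.
\end{corollary}

The ratio is $1/2$ for conditionally symmetric outcomes. In that case the value of $\gamma$ needed to explain away an effect is twice what \eqref{eq:sharpM} suggests. For a binary outcome, the half-width for the ADE is $\gamma E[\mu(1-\mu)]$.

\section{Estimation and inference}\label{sec:est}

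We now take $d=1$ and $v=1$ and impose Assumption \ref{as:cont}. The sharp bounds are $\theta^s\pm\gamma b$. Here $b=E|Y-M|$ under \eqref{eq:marginal}, and $b=\frac12E|Y-\mu|$ under \eqref{eq:rosenbaum}.

\subsection{Estimators and simultaneous confidence bands}

Let $s=f'/f$ and $p(w)=P(Y>\mu(w)\mid W=w)$. As in \citet{Zhang2025}, the nuisance functions are estimated on an independent sample, and expectations and norms treat the estimates as fixed. Put
\[
\wh\phi=\wh\mu'-\wh s\,(Y-\wh\mu),\qquad
\wh\kappa=\begin{cases}|Y-\wh M|&\text{under \eqref{eq:marginal}},\\ (Y-\wh\mu)(\one\{Y>\wh\mu\}-\wh p)&\text{under \eqref{eq:rosenbaum}}.\end{cases}
\]
Let $\phi,\kappa$ be the same expressions at the true nuisance functions; $\phi$ is the uncentered influence function of \citet{Newey1993}. Let $\wh\psi_{\max}(\gamma)$ and $\wh\sigma^2_{\max}(\gamma)$ be the mean and variance of $\wh\phi+\gamma\wh\kappa$ over $n$ independent observations. Define $\wh\psi_{\min}(\gamma)$ and $\wh\sigma^2_{\min}(\gamma)$ likewise from $\wh\phi-\gamma\wh\kappa$. For a continuous outcome under \eqref{eq:marginal}, these are Zhang's estimators.

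The bias in estimating $b$ is $\Delta_n=E[\wh\kappa]-b$.

\begin{proposition}\label{prop:drift}
\begin{itemize}
\item[(i)] Under \eqref{eq:marginal}, $\Delta_n\ge0$ for every $\wh M$. If the $P_w$ have densities bounded by $C$, then $\Delta_n\le C\|\wh M-M\|^2$. If $Y$ is binary, $\wh M=\one\{\wh\mu>1/2\}$, and $P(0<|\mu(W)-1/2|\le t)\le Ct^\nu$ for all $t>0$, then $\Delta_n\lesssim\|\wh\mu-\mu\|^{2(1+\nu)/(2+\nu)}$.
\item[(ii)] Under \eqref{eq:rosenbaum}, $\Delta_n-E[(\wh p-p)(\wh\mu-\mu)]$ is nonnegative. It is at most $C\|\wh\mu-\mu\|^2/2$ if the $P_w$ have densities bounded by $C$. If $Y$ is binary and $\wh p=\wh\mu\in[0,1]$, then $\Delta_n=\|\wh\mu-\mu\|^2$.
\end{itemize}
\end{proposition}

Let $c_\alpha$ solve $\frac12P(\chi^2_1>c_\alpha^2)+\frac12P(\chi^2_2>c_\alpha^2)=\alpha$. For example, $c_{0.05}\approx2.27$.

\begin{theorem}\label{thm:inference}
Suppose that $f$ and $\wh\mu$ are continuously differentiable in $a$, that $Y,s,\wh s,\wh\mu,\wh\mu'$ are square integrable, and that $|\wh\phi|+|\wh\kappa|$ is bounded by a fixed square-integrable function. Suppose also that $\|\wh s-s\|\,\|\wh\mu-\mu\|=o_p(n^{-1/2})$.
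\begin{itemize}
\item[(i)] If $\Delta_n=o_p(n^{-1/2})$ and $\|\wh\phi-\phi\|+\|\wh\kappa-\kappa\|=o_p(1)$, then
\[
\sqrt n(\wh\psi_{\max}-\psi_{\max})\overset{d}{\to}N(0,\operatorname{Var}(\phi+\gamma\kappa)),\quad
\sqrt n(\wh\psi_{\min}-\psi_{\min})\overset{d}{\to}N(0,\operatorname{Var}(\phi-\gamma\kappa)).
\]
\item[(ii)] Suppose instead that $\min(\Delta_n,0)=o_p(n^{-1/2})$, and that the eigenvalues of the covariance matrix of $(\wh\phi,\wh\kappa)$ exceed a positive constant with probability tending to one. Then, with asymptotic probability at least $1-\alpha$,
\[
[\psi_{\min}(\gamma),\psi_{\max}(\gamma)]\subset
\left[\wh\psi_{\min}(\gamma)-\frac{c_\alpha\wh\sigma_{\min}(\gamma)}{\sqrt n},\ \wh\psi_{\max}(\gamma)+\frac{c_\alpha\wh\sigma_{\max}(\gamma)}{\sqrt n}\right]\quad\text{for all }\gamma\ge0 .
\]
The probability tends to exactly $1-\alpha$ if $\Delta_n=o_p(n^{-1/2})$.
\end{itemize}
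\end{theorem}

Part (i) extends Theorem 1 of \citet{Zhang2025} to arbitrary outcomes and to both models. In contrast to his Theorem 2, the target for a binary outcome is the sharp bound itself. Under \eqref{eq:rosenbaum} this needs only $\|\wh\mu-\mu\|=o_p(n^{-1/4})$ to control $\Delta_n$, with no margin condition. Under \eqref{eq:marginal}, the band in (ii) is valid even when $\wh M$ is inconsistent.

The ingredients have precedents. Validity under a wrong quantile estimate is the idea of \citet{Dorn2025}. The product rate is standard for the ADE \citep{Klyne2026}. The margin inequality in Proposition \ref{prop:drift} is from \citet{Audibert2007}, and the critical value is that of one-sided Scheff\'e bounds \citep{Hochberg1975}.

\subsection{The minimax rate for a continuous outcome}

A $\beta$-H\"older median of $q$ variables can be estimated at rate $n^{-\beta/(2\beta+q)}$, which reaches $n^{-1/4}$ at $\beta=q/2$. For functionals such as the expected conditional variance, higher-order corrections lower the threshold for $\sqrt n$ estimation to $q/4$ \citep{Robins2008}. We show that no such gain is available here when the outcome density is only assumed bounded.

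Fix $q\ge1$, $\beta>0$ and the following known design. The covariate $X$ is uniform on $[0,1]^{q-1}$. The dose $A$ is independent of $X$, with a continuously differentiable density that is supported in $[-1,2]$, equals a constant $f_0>0$ on $[0,1]$, and has $\|s\|<\infty$. Let $\mathcal P_\beta$ consist of the observed laws with this design that satisfy Assumptions \ref{as:obs} and \ref{as:cont} and these conditions:
\begin{itemize}
\item $|Y|\le2$, and each $P_w$ has a density that is at most $1$ everywhere and at least $1/8$ within $1/2$ of $M(w)$;
\item $M$ lies in the unit $\beta$-H\"older ball on $[-1,2]\times[0,1]^{q-1}$.
\end{itemize}

\begin{theorem}\label{thm:minimax}
Under model \eqref{eq:marginal} with fixed $\gamma>0$, as $n\to\infty$,
\[
n^{-1/2}+\frac{n^{-2\beta/(2\beta+q)}}{(\log n)^3}\ \lesssim\ \inf_{\wh\psi}\sup_{P\in\mathcal P_\beta}E_P|\wh\psi-\psi_{\max}|\ \lesssim\ n^{-1/2}+n^{-2\beta/(2\beta+q)} .
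\]
The same holds for $\psi_{\min}$. In particular, the rate $n^{-1/2}$ is attainable if and only if $\beta\ge q/2$.
\end{theorem}

The lower bound uses the moment-matching method of \citet{Lepski1999} and \citet{Cai2011}.

\section{Discussion}

We have found sharp bounds for weighted ADEs under every score model. When the outcome law is continuous in the dose, the conditional mean-zero property of $S$ is the only compatibility restriction that affects them. Neither the requirement that $S$ be a gradient nor the normalization of the latent treatment density narrows them further.

Narrower bounds therefore require assumptions of another kind. Our extremal laws oscillate quickly, so the theorem does not address models that put a known numerical bound on $\nabla m$. Nor does it give sharp bounds for the exponential tilting model of \citet{Rosenbaum1989}, which is a proper submodel of \eqref{eq:rosenbaum}. The logarithmic gap in Theorem \ref{thm:minimax} remains open, and we have not studied the finite-sample behavior of the bands.

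\appendix

\section{Proof of results in Section \ref{sec:prelim}}

\begin{proof}[Proof of Lemma \ref{lem:bias}]
Assumption \ref{as:causal} gives $E[Y\mid W,U]=m(W,U)$. So, for almost every $x$ and almost every $a\in\cA_x$,
\[
\int\ell\,d\lambda_x=1,\qquad \int m\ell\,d\lambda_x=\mu,\qquad\int|m|\ell\,d\lambda_x<\infty .
\]
Fix such an $x$, a ball in $\cA_x$, and a point $a_0$ of the ball at which these hold. By Assumption \ref{as:reg}, on the ball we have $\ell(a,x,u)\le C\ell(a_0,x,u)$ and $|m(a,x,u)|\le|m(a_0,x,u)|+C$. By dominated convergence, the first two identities hold throughout the ball and can be differentiated under the integral. This gives $E[R\mid w]=0$, $E[S\mid w]=0$, and
\[
\nabla\mu(w)=E[\nabla m+mS\mid w]=E[\nabla m\mid w]+E[SR\mid w],
\]
which yields \eqref{eq:bias}. The same domination shows that $E[\Phi(R)\mid a,x]$ is continuous in $a$ for bounded continuous $\Phi$.
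\end{proof}

\section{Proof of results in Section \ref{sec:ident}}

\subsection{Helper lemmas}

For mean-zero $Z$ we have $L_Z(t)=\int_0^t\int_t^1\{Z^\downarrow(s)-Z^\downarrow(s')\}\,ds'\,ds$, and the integrand is nonnegative. Weak convergence implies almost everywhere convergence of quantile functions. So Fatou's lemma gives, for mean-zero variables,
\begin{equation}\label{eq:lsc}
Z_n\to Z\text{ weakly}\quad\Longrightarrow\quad L_Z(t)\le\liminf_nL_{Z_n}(t).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:envelope}]
The function $L_*(\cdot,w)$ is nonnegative and concave, being an increasing limit of essential infima of such functions. Also, $L_*(t,a,x)$ is the supremum of $\essinf_OL(t,\cdot,x)$ over the open balls $O\ni a$ with rational center and radius. Hence $L_*$ is measurable.

Each of these countably many essential infima is at most $L(t,a,x)$ for almost every $a\in O$. So for almost every $w$, we have $L_*(t,w)\le L(t,w)$ at all rational $t$, and by concavity at all $t$. Thus $L_*(\cdot,w)$ is continuous on $[0,1]$ and vanishes at both ends. Let $Z_w$ be its right derivative. Under Assumption \ref{as:cont}, \eqref{eq:lsc} gives the reverse inequality $L\le L_*$ almost everywhere.
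\end{proof}

\begin{lemma}\label{lem:dominate}
If $(\xi,z)$ is a random pair with $\xi\in\cC$ and $z\cx Z_w$, then $-E[h^\top\xi z]\le H(w,h)$.
\end{lemma}

\begin{proof}
By Strassen's theorem, we can enlarge the probability space with a uniform variable $T$, conditionally independent of $\xi$ given $z$, such that $E[Z_w(T)\mid\xi,z]=z$. Put $\tilde\xi(T)=E[\xi\mid T]$. Then $\tilde\xi\in\cC$ by (C1), and $E[\xi z]=E[\xi Z_w(T)]=\int\tilde\xi Z_w$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $y$ be a bounded, mean-zero random vector on a probability space with measure $du$. Let $\omega\ge c>0$ be a probability density on that space. Then $y/\omega$ under $\omega\,du$ is smaller in convex order than $y/c$ under $du$.
\end{lemma}

\begin{proof}
Let $\Phi$ be convex, with $\Phi(0)=0$ without loss of generality. Since $c/\omega\le1$, convexity gives $\omega\Phi(y/\omega)\le c\,\Phi(y/c)$. Integrate, and note that $c\le1$ and that $\int\Phi(y/c)\,du\ge0$ by Jensen's inequality.
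\end{proof}

Next we reduce \eqref{eq:H} to countably many candidates. A function on $[0,1)$ has \emph{depth} $N$ if it is constant on the dyadic intervals of length $2^{-N}$. Consider the pairs $(\xi,z)$ of mean-zero functions of finite depth, with values in $\mathbb Q^d\times\mathbb Q$, such that $\xi/c\in\cC$ for some $c\in(0,1)$. Enumerate them as $(\xi_j,z_j)$, $j\ge1$, starting with $(0,0)$, and put $B_j=-\int\xi_jz_j\in\R^d$.

Call $j$ \emph{feasible} on an open set $O$ at $x$ if $L_{z_j}\le L(\cdot,a,x)$ for almost every $a\in O$. Since $L_{z_j}$ is linear between its dyadic grid points and $L(\cdot,a,x)$ is concave, it suffices to check the grid points. In particular, feasibility is a measurable condition on $x$. Call $j$ \emph{locally feasible} at $(a,x)$ if it is feasible on a neighborhood of $a$ at $x$.

\begin{lemma}\label{lem:menu}
For almost every $w$ and all $h$, $H(w,h)=\sup\{h^\top B_j:j\text{ is locally feasible at }w\}$.
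\end{lemma}

\begin{proof}
A locally feasible $j$ has $\xi_j\in\cC$ and $z_j\cx Z_w$, so Lemma \ref{lem:dominate} gives one inequality. For the other we may assume $Z_w\ne0$, and then $L_*(t,w)>0$ on $(0,1)$ by concavity.

Let $\xi$ be admissible in \eqref{eq:H}. Let $\xi^N$ and $Z^N$ be the averages of $\xi$ and $Z_w$ over dyadic intervals of length $2^{-N}$. Then $\xi^N\in\cC$, and $\int\xi^NZ^N=\int\xi Z^N\to\int\xi Z_w$.

Fix $N$ and a rational $c\in(0,1)$. By (C2), there are rational mean-zero functions $\tilde\xi\in\cC$ of depth $N$ arbitrarily close to $c\xi^N$. At each interior grid point,
\[
L_{cZ^N}(t)=cL_*(t,w)<L_*(t,w).
\]
These strict inequalities persist for rational mean-zero $z$ of depth $N$ close to $cZ^N$. By the definition of $L_*$, the pair $(c\tilde\xi,z)$, which is on our list, is locally feasible. Now let the approximation errors tend to zero, then $c\to1$, then $N\to\infty$.
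\end{proof}

Lemma \ref{lem:menu} also shows that $H(W,v(W))$ is measurable.

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Part (i).} By Jensen's inequality, for almost every $w$ the law of $R$ given $w$ satisfies $L_{R\mid w}\le L(\cdot,w)$. By Lemma \ref{lem:bias} and \eqref{eq:lsc}, for almost every $x$ and all $a\in\cA_x$,
\[
L_{R\mid a,x}(t)\le\liminf_{a'\to a}L_{R\mid a',x}(t)\le L_*(t,a,x).
\]
So $R\cx Z_w$ given $w$. Lemma \ref{lem:dominate} then gives $-E[h^\top SR\mid w]\le H(w,h)$. Take $h=\pm v(w)$ and use \eqref{eq:bias}.

\medskip\noindent\emph{Part (ii).} A constant $U$ gives $\theta_v=\theta_v^s$. Since $v$ can be replaced by $-v$, it remains to attain $\theta_v^s+\Delta$ for any $\Delta$ with $0<\Delta<E[H(W,v(W))]$.

\medskip\noindent\emph{Step 1: one candidate per cube.} Fix $J$, and partition $\R^d$, up to a null set, into open dyadic cubes $Q$ of side $2^{-i}$. Let $\bar v_Q(x)$ be the Lebesgue average of $v(\cdot,x)$ over $Q$. For $a\in Q$, let $j(a,x)$ be the smallest maximizer of $\bar v_Q(x)^\top B_j$ among the $j\le J$ that are feasible on $Q$ at $x$. The index $j=1$ is always feasible.

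As $i\to\infty$, for almost every $w$ we have $\bar v_Q(x)\to v(w)$, and every locally feasible $j\le J$ becomes feasible on the cube containing $a$. Therefore
\[
\liminf_{i\to\infty}v(w)^\top B_{j(w)}\ge\max\{v(w)^\top B_j:j\le J\text{ locally feasible at }w\}.
\]
These quantities are bounded for fixed $J$. By Fatou's lemma, monotone convergence in $J$, and Lemma \ref{lem:menu}, we can fix $J$ and $i$ so that
\begin{equation}\label{eq:target}
E[v(W)^\top B_{j(W)}]>\Delta .
\end{equation}
Let $N\ge1$ be a common depth of the first $J$ pairs.

\medskip\noindent\emph{Step 2: a small function with a prescribed gradient.} Let $\mathcal I$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-l}$, $0\le l<N$. The confounder will take values in the torus $\T=(\R/\mathbb Z)^{\mathcal I}$, with uniform probability measure $du$. Let $\sigma:\R/\mathbb Z\to[-1,1]$ be smooth with $\sigma(t+1/2)=-\sigma(t)$. Let $\sigma_1$ be its mean-zero antiderivative, which has the same antisymmetry.

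Given $u\in\T$, draw a point $T\in[0,1)$ as follows. Start at $I=[0,1)$. From $I\in\mathcal I$, move to its left half with probability $\{1+\sigma(u_I)\}/2$, and otherwise to its right half. After $N$ moves, draw $T$ uniformly from the interval reached. The probability $p_I(u)=P(T\in I\mid u)$ is smooth and depends only on the coordinates $u_{I'}$ with $I'\supsetneq I$. If $u$ is uniform, then so is $T$.

Let $(\xi,z)$ be one of the first $J$ pairs. Write $\xi=\sum_{I\in\mathcal I}\xi_I\eta_I$, where $\xi_I\in\R^d$ and the Haar function $\eta_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. Define
\[
g(u)=E[\xi(T)\mid u]=\sum_I\xi_I\,p_I(u)\sigma(u_I),\qquad k(u)=E[z(T)\mid u].
\]
Then $g\cx\xi$ and $k\cx z$. As $\sigma$ tends almost everywhere to a $\pm1$ square wave, the final interval becomes a function of $u$, and so
\begin{equation}\label{eq:gk}
\int gk\,du\to\int\xi z .
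\end{equation}

For $\epsilon\in(0,1)$ and $I$ of length $2^{-l}$, put $\epsilon_I=\epsilon^{l+1}$. Define
\[
G(u)=\sum_I\epsilon_I\,p_I(u)\sigma_1(u_I),\qquad \tau_I(a,u)=u_I+\xi_I^\top a/\epsilon_I .
\]
Then $G=O(\epsilon)$, and $\int G\,du=0$ because $p_I$ does not involve $u_I$. For each $a$, the map $u\mapsto\tau(a,u)$ is a translation of $\T$, so it preserves $du$. Uniformly in $(a,u)$,
\begin{equation}\label{eq:grad}
\nabla\{G(\tau)\}=g(\tau)+\sum_I\sum_{I'\supsetneq I}\frac{\epsilon_I}{\epsilon_{I'}}\,\xi_{I'}\,\frac{\partial p_I}{\partial u_{I'}}(\tau)\,\sigma_1(\tau_I)=g(\tau)+O(\epsilon).
\end{equation}

\medskip\noindent\emph{Step 3: the confounder.} Fix $c\in(0,1)$. Let $\chi:\R^d\to[0,1]$ be smooth, $2^{-i}$-periodic in each coordinate, and zero near the boundaries of the cubes. At $w=(a,x)$, take $g,k,G,\tau$ from the pair $j(w)$ and set
\[
\omega(w,u)=1+c\,\chi(a)G(\tau(a,u)),\qquad r(w,u)=\frac{c\,\chi(a)k(\tau(a,u))}{\omega(w,u)} .
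\]
Take $\epsilon$ small enough that $\omega\ge c$. Both functions are measurable in $x$ and smooth in $(a,u)$. Their derivatives are bounded, since only $J$ pairs are used. For every $w$,
\[
\int\omega\,du=1,\qquad\int r\omega\,du=0 .
\]

Draw $W$ from its observed law, and draw $U$ given $W=w$ from the density $\omega(w,\cdot)$. Bayes' rule gives
\[
\ell(a,x,u)=\frac{\omega(a,x,u)}{\int\omega(a',x,u)f(a'\mid x)\,da'}=1+O(\epsilon),\qquad S=\frac{\nabla\omega}{\omega}.
\]
So Assumption \ref{as:reg}(i) holds, and $\Lambda^{-1}\le\ell\le\Lambda$ for small $\epsilon$.

By \eqref{eq:grad}, $\nabla\omega=c\{\chi g(\tau)+\zeta\}$ with $\zeta=O(\epsilon)$ uniformly. Also $\int\zeta\,du=0$, because $\nabla\omega$ and $g(\tau)$ integrate to zero. Write $\xi_{j(w)}=c_0\xi_0$ with $\xi_0\in\cC$ and $c_0\in(0,1)$. Then $\chi g(\tau)/c_0\cx\xi_0$. By (C2), applied to each of the $J$ pairs, $\chi g(\tau)+\zeta\in\cC$ for all $w$ once $\epsilon$ is small. Lemma \ref{lem:tilt} and (C1) now show that the law of $S$ given $w$ is in $\cC$ for every $w$.

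Lemma \ref{lem:tilt} also gives $r(w,U)\cx z_{j(w)}$ given $W=w$. By feasibility, for every $x$ and almost every $a$,
\begin{equation}\label{eq:feas}
\mu(w)+r(w,U)\cx P_w\qquad\text{given }W=w .
\end{equation}

\medskip\noindent\emph{Step 4: the outcomes.} Put $m=\mu+r$. Apply the measurable form of Strassen's theorem to \eqref{eq:feas} and disintegrate the coupling. We obtain a probability kernel $K(dy\mid w,u)$ with mean $m(w,u)$ for almost every $(w,u)$, such that
\[
\int K(\cdot\mid w,u)\,\omega(w,u)\,du=P_w\qquad\text{for almost every }w.
\]
On the exceptional null set, replace $K$ by the point mass at $m(w,u)$. For a binary outcome, \eqref{eq:feas} and continuity give $m\in[0,1]$ everywhere, and we take $K$ to be Bernoulli with mean $m$ instead.

Let $V$ be uniform on $(0,1)$ and independent of $(W,U)$. Let $Y(a)$ be the $V$-quantile of $K(\cdot\mid a,X,U)$, and let $Y=Y(A)$. Assumption \ref{as:causal} holds, the observed law is reproduced, and $E[Y(a)\mid x,u]=m(a,x,u)$ satisfies Assumption \ref{as:reg}(ii). The law is therefore compatible and obeys $\cC$.

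\medskip\noindent\emph{Step 5: the bias.} Uniformly in $w$,
\begin{equation}\label{eq:localbias}
E[SR\mid w]=\int r\,\nabla\omega\,du=c^2\chi(a)^2\int g(\tau)k(\tau)\,du+O(\epsilon),
\end{equation}
and the last integral equals $\int gk\,du$. Choose $c$ close to $1$, $\chi$ close to $1$ in probability, and $\sigma$ close to a square wave. Then choose $\epsilon$ small. By \eqref{eq:bias}, \eqref{eq:target} and \eqref{eq:gk}, we get $\theta_v-\theta_v^s>\Delta$.

Finally, replace $r$ by $tr$ with $t\in[0,1]$ before carrying out Step 4. This preserves \eqref{eq:feas}, leaves $\ell$ unchanged, and multiplies the bias by $t$. A suitable $t$ gives bias exactly $\Delta$. \qed

\subsection{Proof of the corollaries}

Models \eqref{eq:marginal} and \eqref{eq:rosenbaum} imply $\cC_{\mathrm M}$ and $\cC_{\mathrm R}$, respectively. The converse holds for the laws just constructed. There $\omega>0$ and $S$ is continuous in $u$, so the restriction on the support of $S$ holds for all values of $u$, at every $a\in\R^d$. Integrating along the segment from $a$ to $a'$ gives \eqref{eq:marginal} or \eqref{eq:rosenbaum}. It therefore suffices to compute $H$. Given $h$, choose $e$ with $|e|_*=1$ and $h^\top e=|h|$.

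\begin{proof}[Proof of Corollary \ref{cor:marginal}]
For $\xi\in\cC_{\mathrm M}$,
\[
-\int h^\top\xi Z_w=-\int h^\top\xi\,\{Z_w-Z_w(1/2)\}\le\gamma|h|\int|Z_w-Z_w(1/2)|=2\gamma|h|L_*(1/2,w).
\]
Equality holds for $\xi=-\gamma e\,\eta_{[0,1)}$. Since $2L(1/2,w)=E[|Y-M|\mid w]$, this proves \eqref{eq:sharpM} and Remark \ref{rem:rough}.

(i) The maximizer has depth one, so Lemma \ref{lem:menu} holds with pairs of depth one only. We may thus take $N=1$. Then $\T$ is a circle, $g=\xi_I\sigma$ and $k=z_I\sigma$, where $I=[0,1)$ and $z=z_I\eta_I$. Replace $du$ by the uniform measure on $\{0,1/2\}$. By antisymmetry, $\sigma(\tau)$ and $\sigma_1(\tau)$ still have mean zero for every $a$. Hence $g(\tau)\cx\xi$ and $k(\tau)\cx z$, and Steps 3 and 4 are unchanged.

The last integral in \eqref{eq:localbias} becomes $\xi_Iz_I\,\sigma^2(\xi_I^\top a/\epsilon)$. By the Riemann--Lebesgue lemma, when this is integrated against an integrable function of $a$, it can be replaced in the limit $\epsilon\to0$ by $\xi_Iz_I\int_0^1\sigma^2$. By dominated convergence in $x$, the bias has the same limit as in Step 5.

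(ii) Given two compatible laws satisfying \eqref{eq:marginal}, choose between them with a coin and include the coin in $U$. The two laws share the same observed law, so the mixture is compatible and satisfies \eqref{eq:marginal}. The identified set is therefore convex. By \eqref{eq:sharpM} with constant $v$, its support function is that of the stated ball. A convex set in $\R^d$ contains the interior of its closure, which proves the claim.

(iii) By Lemma \ref{lem:bias}, $\theta-\theta^s=-E[S(Y-M)]$. Since $Y\ne M$ almost surely, attaining either bound forces $|S|=\gamma$ almost surely. Fix a typical $x$ and an open interval in $\cA_x$. By continuity, for $\lambda_x$-almost every $u$, the function $S(\cdot,x,u)$ is constant on that interval, equal to $\gamma$ or $-\gamma$. Let $\mathcal U_+$ be the set of $u$ for which it is $\gamma$. Since $E[S\mid w]=0$, we have $\int_{\mathcal U_+}\ell\,d\lambda_x=1/2$ throughout the interval. But this integral is proportional to $e^{\gamma a}$, a contradiction.
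\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rosenbaum}]
For $\xi\in\cC_{\mathrm R}$, the function $-h^\top\xi$ is a constant plus a function with values in $[0,\gamma|h|]$. Since $Z_w$ has mean zero,
\[
-\int h^\top\xi Z_w\le\gamma|h|\int(Z_w)_+=\frac{\gamma|h|}2\int|Z_w| .
\]
Equality holds for $\xi=-\gamma e\,(\one\{Z_w>0\}-P(Z_w>0))$. This proves \eqref{eq:sharpR}.

For the comparison, work within a stratum. We have $E|Y-\mu|\ge E|Y-M|$, so the ratio is at least $1/2$. By symmetry assume $\mu\ge M$. Then
\[
\tfrac12E|Y-\mu|=E(Y-\mu)_+\le E(Y-M)_+\le E|Y-M| .
\]
Equality in the first inequality requires $\mu=M$, and in the second $Y\ge M$ almost surely. Together they force $Y$ to be constant.
\end{proof}

\section{Proof of results in Section \ref{sec:est}}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Let $F_w$ be the distribution function of $P_w$.

(i) We have
\begin{equation}\label{eq:excess}
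E[\,|Y-t|-|Y-M|\mid w]=\int_{M(w)}^t\{2F_w(y)-1\}\,dy .
\end{equation}
This is nonnegative, and is at most $C\{t-M(w)\}^2$ if the density is bounded by $C$. In the binary case, the conditional excess is $|2\mu-1|$ when $\wh M$ is not a median, and then $|\wh\mu-\mu|\ge|\mu-1/2|$. Splitting at $|\mu-1/2|=t$ gives $\Delta_n\le2Ct^{1+\nu}+2\|\wh\mu-\mu\|^2/t$. Optimize over $t$.

(ii) The function $\Psi(t)=E[(Y-t)_+\mid w]$ is convex, with right derivative $-p$ at $\mu$. Also $b=E[\Psi(\mu)]$, and
\[
E[\wh\kappa\mid w]-\Psi(\mu)=(\wh p-p)(\wh\mu-\mu)+\{\Psi(\wh\mu)-\Psi(\mu)+p(\wh\mu-\mu)\}.
\]
The term in braces is nonnegative, and is at most $C(\wh\mu-\mu)^2/2$ under the density bound. In the binary case, $\wh\kappa=(Y-\wh\mu)^2$ and $b=E(Y-\mu)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inference}]
For almost every $x$, the function $(\wh\mu-\mu)f$ and its derivative are integrable in $a$, so the derivative integrates to zero. This gives $E[\wh\mu'-\mu']=-E[s(\wh\mu-\mu)]$, and hence
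\[
E[\wh\phi]-\theta^s=E[(\wh s-s)(\wh\mu-\mu)]=o_p(n^{-1/2}).
\]
Let $\mathbb P_n$ denote the sample mean, and put $D_n=\sqrt n(\mathbb P_n-E)(\wh\phi,\wh\kappa)^\top$. Then
\begin{equation}\label{eq:expand}
\sqrt n\{\mathbb P_n(\wh\phi,\wh\kappa)^\top-(\theta^s,b)^\top\}=D_n+(0,\sqrt n\Delta_n)^\top+o_p(1).
\end{equation}

(i) Chebyshev's inequality, conditional on the nuisance estimates, gives $D_n=\sqrt n(\mathbb P_n-E)(\phi,\kappa)^\top+o_p(1)$. The central limit theorem finishes the proof.

(ii) Let $\Sigma_n$ and $\wh\Sigma_n$ be the population and sample covariance matrices of $(\wh\phi,\wh\kappa)$. The envelope gives Lindeberg's condition and uniform integrability of the squares. So $\wh\Sigma_n-\Sigma_n=o_p(1)$ and $\Sigma_n^{-1/2}D_n\to N(0,I_2)$, conditionally on the nuisance estimates.

The band fails exactly when, for some $y=(\pm1,\gamma)^\top$ with $\gamma\ge0$, the inner product of $-y$ with the left side of \eqref{eq:expand} exceeds $c_\alpha(y^\top\wh\Sigma_ny)^{1/2}$. Positive multiples of these $y$ are dense in a half-plane. By \eqref{eq:expand}, the supremum of the standardized inner products is at most
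\[
\sup_{y\ne0,\ y_2\ge0}\frac{-y^\top D_n}{(y^\top\Sigma_ny)^{1/2}}+o_p(1),
\]
with equality if $\Delta_n=o_p(n^{-1/2})$. The map $\Sigma_n^{1/2}$ takes half-planes to half-planes. By rotation invariance, the supremum converges in law to $\{N_1^2+(N_2)_+^2\}^{1/2}$, where $N_1,N_2$ are independent standard normals. The square of this limit is an equal mixture of $\chi^2_1$ and $\chi^2_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\emph{Upper bound.} The score is known, so $-\mathbb P_n(sY)$ estimates $\theta^s$ at rate $n^{-1/2}$. The H\"older ball has a $\delta$-net $\mathcal N$ in the supremum norm with $\log|\mathcal N|\lesssim\delta^{-q/\beta}$ \citep[Theorem 2.7.1]{vdV1996}. On half of the sample, let $\wh M$ minimize the empirical absolute error over $\mathcal N$.

By \eqref{eq:excess} and the density bounds, the excess risk of $g\in\mathcal N$ lies between constant multiples of $\|g-M\|^2$. The variable $|Y-g|-|Y-M|$ is bounded and has variance at most $\|g-M\|^2$. Bernstein's inequality and a union bound therefore give
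\[
E\Delta_n\lesssim\delta^2+\delta^{-q/\beta}/n .
\]
Take $\delta=n^{-\beta/(2\beta+q)}$, and estimate $b$ by averaging $|Y-\wh M|$ over the other half.

\medskip\noindent\emph{A family of laws.} For a smooth function $\tau(w)$ with $|\tau|\le1/4$ and compact support in $(0,1)^q$, let $P_w$ have density $(1+\tau)/2$ on $(0,1)$ and $(1-\tau)/4$ on $(-2,0)$. The likelihood ratio against $\tau=0$ is $1+\tau\operatorname{sign}(Y)$. Direct calculation gives
\[
\mu=\frac{3\tau-1}4,\qquad M=\begin{cases}\tau/(1+\tau),&\tau\ge0,\\2\tau/(1-\tau),&\tau\le0,\end{cases}
\]
and
\begin{equation}\label{eq:mad}
E[|Y-M|\mid w]=\frac{3-\tau}4-\frac{\tau M}2=\frac{3-\tau}4-\frac{3\tau^2}4+\frac{\tau|\tau|}4+O(|\tau|^3).
\end{equation}
Assumptions \ref{as:obs} and \ref{as:cont} and the density conditions of $\mathcal P_\beta$ hold. The design density is constant on the support of $\tau$, so $\theta^s=E[\mu']=0$ and $\psi_{\max}=-\psi_{\min}=\gamma b$.

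Fix a smooth nonzero $\varphi:\R^q\to[0,1]$ with compact support in $(0,1)^q$. For a small constant $c_0$, the two laws with $\tau=\pm c_0n^{-1/2}\varphi$ belong to $\mathcal P_\beta$. Their $n$-fold products have squared Hellinger distance $O(c_0^2)$. By \eqref{eq:mad}, their values of $b$ differ by order $n^{-1/2}$. This proves the $n^{-1/2}$ lower bound, which is all that is claimed when $\beta\ge q/2$.

\medskip\noindent\emph{Two priors for $\beta<q/2$.} Let $\rho^{-1}=\lceil n^{1/(2\beta+q)}\rceil$ and $\delta=c_0\rho^\beta$ with $c_0\le1/4$, so that $n\rho^q\delta^2\le1$. Divide $[0,1]^q$ into cubes of side $\rho$ with lower corners $w_j$, and set
\[
\tau(w)=\delta\sum_jt_j\,\varphi\{(w-w_j)/\rho\},\qquad t_j\in[-1,1].
\]
On each cube $\tau$ has one sign, so $M$ is a smooth function of $\tau$ there. Its derivatives of order $l$ are $O(\delta\rho^{-l})$, and it vanishes near the boundary of the cube. Thus all these laws are in $\mathcal P_\beta$ for small $c_0$.

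Let $K$ be an odd integer in $[\log n,\log n+2]$. Under the priors $\Pi_\pm$, the $t_j$ are independent. Each is $0$ with probability $1/2$. Otherwise it is $\sin\vartheta$, where $\vartheta$ has density $(1\pm\sin K\vartheta)/(2\pi)$ on $[-\pi,\pi]$. The moments of order less than $K$ agree under the two priors, since $\sin^l\vartheta$ is a trigonometric polynomial of degree $l$. In contrast,
\[
E_+[t_j|t_j|]-E_-[t_j|t_j|]=\frac1\pi\int_0^\pi\sin^2\vartheta\,\sin K\vartheta\,d\vartheta=-\frac4{\pi K(K^2-4)} .
\]
By \eqref{eq:mad} and $\delta=o(K^{-3})$, the prior means of $b$ differ by order $\delta^2K^{-3}$. Under either prior, $b-3/4$ is a sum of $\rho^{-q}$ independent terms of size $O(\delta\rho^q)$. Its standard deviation is thus $O(\delta\rho^{q/2})$, which is $o(\delta^2K^{-3})$ because $\beta<q/2$.

\medskip\noindent\emph{The priors cannot be distinguished.} Given $W_1,\dots,W_n$, the cubes are independent under each mixture. Suppose cube $j$ contains $n_j$ observations. Its likelihood ratios against $\tau=0$ are
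\[
\mathcal L_\pm=E_\pm\prod_i\{1+\delta t_j\varphi_i\operatorname{sign}(Y_i)\}\ge\tfrac12,
\]
where the product runs over those observations and $\varphi_i=\varphi\{(W_i-w_j)/\rho\}$. Under $\tau=0$, the products of signs over distinct subsets are orthonormal. The coefficients of subsets of size $l<K$ cancel in $\mathcal L_+-\mathcal L_-$, and those of size $l\ge K$ are at most $2\delta^l$ in absolute value. Hence
\[
E_0\big(\sqrt{\mathcal L_+}-\sqrt{\mathcal L_-}\big)^2\le\tfrac12E_0(\mathcal L_+-\mathcal L_-)^2\le2\sum_{l\ge K}\binom{n_j}{l}\delta^{2l}.
\]
Since $f_0\le1$, we have $E\binom{n_j}{l}\le(n\rho^q)^l/l!$. Squared Hellinger distance is subadditive over products. So the squared distance between the two mixtures is at most $2\rho^{-q}\sum_{l\ge K}1/l!$. This tends to zero, because $\rho^{-q}=O(n)$ and $K\ge\log n$.

An estimator with maximal risk $o(\delta^2K^{-3})$ along a subsequence would, when compared with the midpoint of the prior means, distinguish the mixtures with vanishing error. This is impossible. The minimax risk is therefore at least of order $\delta^2K^{-3}\asymp n^{-2\beta/(2\beta+q)}(\log n)^{-3}$.
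\end{proof}

\begin{thebibliography}{99}

\bibitem[Audibert and Tsybakov(2007)]{Audibert2007}
J.-Y. Audibert and A. B. Tsybakov. Fast learning rates for plug-in classifiers. \emph{Annals of Statistics}, 35:608--633, 2007.

\bibitem[Baitairian et~al.(2024)]{Baitairian2024}
J.-B. Baitairian, B. Sebastien, R. Jreich, S. Katsahian, and A. Guilloux. Sharp bounds for continuous-valued treatment effects with unobserved confounders. arXiv:2411.02231, 2024.

\bibitem[Bonvini et~al.(2022)]{Bonvini2022}
M. Bonvini, E. Kennedy, V. Ventura, and L. Wasserman. Sensitivity analysis for marginal structural models. arXiv:2210.04681, 2022.

\bibitem[Cai and Low(2011)]{Cai2011}
T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Annals of Statistics}, 39:1012--1041, 2011.

\bibitem[Chernozhukov et~al.(2026)]{Chernozhukov2026}
V. Chernozhukov, C. Cinelli, W. K. Newey, A. Sharma, and V. Syrgkanis. Long story short: Omitted variable bias in causal machine learning. \emph{Review of Economics and Statistics}, 2026.

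\bibitem[Dalal and Tchetgen~Tchetgen(2025)]{Dalal2025}
A. Dalal and E. J. Tchetgen Tchetgen. Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946, 2025.

\bibitem[Dorn and Guo(2023)]{Dorn2023}
J. Dorn and K. Guo. Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{Journal of the American Statistical Association}, 118:2645--2657, 2023.

\bibitem[Dorn et~al.(2025)]{Dorn2025}
J. Dorn, K. Guo, and N. Kallus. Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. \emph{Journal of the American Statistical Association}, 2025. arXiv:2112.11449.

\bibitem[Frauen et~al.(2023)]{Frauen2023}
D. Frauen, V. Melnychuk, and S. Feuerriegel. Sharp bounds for generalized causal sensitivity analysis. \emph{Advances in Neural Information Processing Systems}, 36, 2023.

\bibitem[Hochberg and Quade(1975)]{Hochberg1975}
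Y. Hochberg and D. Quade. One-sided simultaneous confidence bounds on regression surfaces with intercepts. \emph{Journal of the American Statistical Association}, 70:889--891, 1975.

\bibitem[Jesson et~al.(2022)]{Jesson2022}
A. Jesson, A. Douglas, P. Manshausen, M. Solal, N. Meinshausen, P. Stier, Y. Gal, and U. Shalit. Scalable sensitivity and uncertainty analyses for causal-effect estimates of continuous-valued interventions. \emph{Advances in Neural Information Processing Systems}, 35, 2022.

\bibitem[Kinderlehrer and Pedregal(1991)]{Kinderlehrer1991}
D. Kinderlehrer and P. Pedregal. Characterizations of Young measures generated by gradients. \emph{Archive for Rational Mechanics and Analysis}, 115:329--365, 1991.

\bibitem[Klyne and Shah(2026)]{Klyne2026}
H. Klyne and R. D. Shah. Average partial effect estimation using double machine learning. \emph{Annals of Statistics}, 54:176--200, 2026.

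\bibitem[Lepski et~al.(1999)]{Lepski1999}
O. Lepski, A. Nemirovski, and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probability Theory and Related Fields}, 113:221--253, 1999.

\bibitem[Leskel\"a and Vihola(2017)]{Leskela2017}
L. Leskel\"a and M. Vihola. Conditional convex orders and measurable martingale couplings. \emph{Bernoulli}, 23:2784--2807, 2017. arXiv:1404.0999.

\bibitem[Marmarelis et~al.(2023)]{Marmarelis2023}
M. G. Marmarelis, E. Haddad, A. Jesson, N. Jahanshad, A. Galstyan, and G. Ver Steeg. Partial identification of dose responses with hidden confounders. \emph{Proceedings of Machine Learning Research}, 216:1368--1379, 2023.

\bibitem[M\"uller(1999)]{Muller1999}
S. M\"uller. Variational models for microstructure and phase transitions. In \emph{Calculus of Variations and Geometric Evolution Problems}, Lecture Notes in Mathematics 1713, pages 85--210. Springer, 1999.

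\bibitem[Newey and Stoker(1993)]{Newey1993}
W. K. Newey and T. M. Stoker. Efficiency of weighted average derivative estimators and index models. \emph{Econometrica}, 61:1199--1223, 1993.

\bibitem[Robins et~al.(2008)]{Robins2008}
J. Robins, L. Li, E. Tchetgen, and A. van der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}, pages 335--421. IMS, 2008.

\bibitem[Rosenbaum(1989)]{Rosenbaum1989}
P. R. Rosenbaum. Sensitivity analysis for matched observational studies with many ordered treatments. \emph{Scandinavian Journal of Statistics}, 16:227--236, 1989.

\bibitem[Rothenh\"ausler and Yu(2019)]{Rothenhausler2019}
D. Rothenh\"ausler and B. Yu. Incremental causal effects. arXiv:1907.13258, 2019.

\bibitem[Shaked and Shanthikumar(2007)]{Shaked2007}
M. Shaked and J. G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.

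\bibitem[Strassen(1965)]{Strassen1965}
V. Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36:423--439, 1965.

\bibitem[Tan(2006)]{Tan2006}
Z. Tan. A distributional approach for causal inference using propensity scores. \emph{Journal of the American Statistical Association}, 101:1619--1637, 2006.

\bibitem[van~der Vaart and Wellner(1996)]{vdV1996}
A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[Zhang(2025)]{Zhang2025}
Jeffrey Zhang. A sensitivity analysis for the average derivative effect. arXiv:2511.06243, 2025.

\bibitem[Junzhe Zhang(2026)]{JZhang2026}
Junzhe Zhang. Sharp bounds on continuous treatment effects under unobserved confounding. arXiv:2610.33278, 2026.

\end{thebibliography}

\end{document}
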